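# A short proof of the functional calculus for (k,p,q)-differential subalgebras, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores proved that self-adjoint elements of a $(k,p,q)$-differential subalgebra of a $C^*$-algebra satisfy $\|e^{ita}\|=O(e^{|t|^\tau})$ for some $\tau<1$, and hence admit a smooth functional calculus. We give a short proof based on one identity: $v(t)=ae^{ita}$ satisfies $v^{(k-1)}(t)=i^{k-1}v(t/k)^k$. The proof lowers the threshold for $\tau$ from $\log_k\max\{k-1,p\}$ to the optimal value $\log_k\max\{1,p\}$. We then prove symmetry and $*$-regularity directly, and determine exactly when the Wiener property holds. Only textbook facts are used.

## 1. Results

Let $(A,\|\cdot\|)$ be a nonzero Banach $*$-algebra with continuous involution, contained as a $*$-subalgebra in a $C^*$-algebra $B$. No unit is assumed. Let $k\ge2$ be an integer, and let $p,q>0$ satisfy $p+q=k$. Following Flores [F], we call $A$ a *$(k,p,q)$-differential subalgebra* of $B$ if, for some constant $C$,

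$$\|x^k\|\le C\,\|x\|^p\,\|x\|_B^q\qquad(x\in A).\tag{D}$$

Write $\tilde A$ for the minimal unitization of $A$. Let $A(a)$ and $\tilde A(a,1)$ be the closed subalgebras generated by $a$ and by $\{a,1\}$. For $0<\tau<1$, let $\mathfrak D_\tau$ consist of the functions

$$f(s)=\frac1{2\pi}\int_{\mathbb R}\hat f(t)e^{its}\,dt\qquad\text{with}\qquad\|f\|_\tau=\int_{\mathbb R}|\hat f(t)|\,e^{|t|^\tau}dt<\infty .$$

This is a $*$-algebra under pointwise operations, because the weight is even and submultiplicative.

**Theorem A.** *Assume (D), and let $\log_k\max\{1,p\}<\tau<1$. For every $R>0$ there is a constant $L$ such that*

$$\|e^{ita}\|\le L\,e^{|t|^\tau}\qquad(t\in\mathbb R,\ a=a^*\in A,\ \|a\|\le R).\tag{1}$$

*Moreover, let $a=a^*\in A$, $E=\tilde A(a,1)$ and $f\in\mathfrak D_\tau$.*

*(i) The Bochner integral $f(a)=\frac1{2\pi}\int\hat f(t)e^{ita}dt$ exists in $E$. If $f(0)=0$, then $f(a)\in A(a)$.*

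*(ii) $\Pi(f(a))=f(\Pi(a))$ for every non-degenerate $*$-representation $\Pi$ of $E$.*

*(iii) $\operatorname{Spec}_E f(a)=f(\operatorname{Spec}_E a)$.*

*(iv) The map $f\mapsto f(a)$ is a continuous $*$-homomorphism $\mathfrak D_\tau\to E$. If $f=1$ on $\operatorname{Spec}_Ea$, then $f(a)=1$. If $f(s)=s$ on $\operatorname{Spec}_Ea$, then $f(a)=a$.*

Recall three definitions, in which $C^*(A)$ is the enveloping $C^*$-algebra. Ideals are two-sided, and irreducible representations are nonzero.

- $A$ is *symmetric* if $\operatorname{Spec}(x^*x)\subset[0,\infty)$ for all $x\in A$.
- $A$ is *$*$-regular* if $P\mapsto P\cap A$ is a homeomorphism from $\operatorname{Prim}C^*(A)$ onto the space $\operatorname{Prim}_*A$ of kernels of topologically irreducible $*$-representations. Both spaces carry the hull-kernel topology.
- $A$ has the *Wiener property* (W) if every proper closed ideal is annihilated by a topologically irreducible $*$-representation.

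Let $A_0$ be the set of $x\in A$ such that $\|u_nx-x\|\to0$ for some bounded sequence $(u_n)$ in $A$. The sequence and its bound may depend on $x$.

**Theorem B.** *Assume (D).*

*(a) The closure of $A$ in $B$ is $C^*(A)$, and every element of $A$ has the same spectrum in $A$ as in $C^*(A)$. In particular, $A$ is symmetric.*

*(b) $A$ is $*$-regular.*

*(c) $A$ has (W) if and only if $A_0$ generates a dense ideal of $A$. In particular, $A$ has (W) if it has a bounded left approximate identity.*

### Previous results

For differential subalgebras in the classical Leibniz sense, a $C^\infty$-calculus, symmetry and $*$-regularity go back to Kissin and Shulman [KS]. For unital algebras, inverse-closedness with norm control was proved by Gröchenig and Klotz [GK] in the Leibniz case. It was extended to (D) by Samei and Shepelska [SS] for $k=2$, $p>1$, and by Shin and Sun [ShS] for all $k$ and $p\ge 1$.

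The general results, and the only proofs I know in this generality, are due to Flores [F, Theorems 1.1 and 1.2]. He proves Theorem A for $\tau>\log_k\max\{k-1,p\}$, Theorem B(a) and (b), and (W) for algebras with a bounded approximate identity.

That last hypothesis appears in [F, Theorem 3.23] but is omitted from [F, Theorem 1.2]. **The unconditional assertion of (W) is false** (Section 5.1). Theorem B(c) proves it in exactly the cases where it is true. The automatic continuity theorems of [F] are applications, which we do not reprove. The counterexample does not affect them.

### What is new

**A simpler proof of the growth bound.** If $A$ is unital, (D) applies directly to $e^{ita}$. The difficulty is that in general $e^{ita}\notin A$. The proof in [F, 3.4–3.6] works with $z=e^{ina}-1$ and has five steps:

1. a lemma on submultiplicative sequences, proved by $k$-adic expansion;
2. a combinatorial expansion of $e^{ikna}-1$ in powers of $z$;
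3. an estimate in two cases, according to the size of $\|z\|$;
4. a passage from integer to real times;
5. a second pass through the argument, to obtain uniformity in $a$.

We work with $ae^{ita}$, whose $k$-th power is a rescaled derivative of the same function. Taylor's formula and a geometric series then replace all five steps.

**Fewer prerequisites.** The proof of [F, Theorem 1.2] invokes the Barnes–Hulanicki lemma, Domar's regularity theorem, Shilov's criterion, Barnes's theorem on locally regular algebras, and Ludwig's lemma on minimal ideals with a given hull. We invoke none of these. One explicit cut-off function and the Neumann series suffice.

**Sharper conclusions.** The term $k-1$ in Flores's threshold comes from the power $z^{k-1}$, which (D) does not control. No such term occurs here. For example, for $(k,p)=(4,2)$ the threshold drops from $\log_43$ to $1/2$. Our threshold cannot be lowered (Section 5.2). The criterion in B(c) is necessary as well as sufficient.

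The other ideas are classical, and we prove what we use. The Fourier integral is the construction of Dixmier and Baillet [Di, Ba]. The spectral radius argument is Brandenburg's [Br], and the cut-off is the usual infinite convolution [In]. The use of cut-offs and local units in ideal theory follows [Di, KS, Lu, F].

## 2. Conventions

We may assume that $C\ge1$ and, replacing $B$ by the closure of $A$, that $A$ is dense in $B$. If $A$ has a unit, it is then the unit of $B$, and we put $\tilde B=B$. Otherwise we adjoin a new unit to both algebras. In either case $\tilde A\subset\tilde B$ and $\tilde A\cap B=A$.

Let $r$ denote the spectral radius. A $*$-homomorphism $\pi$ from a Banach $*$-algebra with continuous involution into a $C^*$-algebra satisfies

$$\|\pi(x)\|^2=r(\pi(x^*x))\le r(x^*x)\le\|x^*\|\,\|x\|.\tag{2}$$

So $\pi$ is continuous, and it is contractive on self-adjoint elements. This applies in particular to the inclusion $\tilde A\subset\tilde B$.

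## 3. Proof of Theorem A

**The growth bound.** Fix $\sigma$ with $\log_k\max\{1,p\}<\sigma<\tau$. First let $a=a^*\in A$ have norm $1$, and put

$$v(t)=ae^{ita}\in A,\qquad M(t)=\max_{|s|\le t}\|v(s)\|\quad(t\ge0).$$

Then $\|v(t)\|_B=\|a\|_B\le1$ and $1\le M(t)\le e^t$. Since $v^{(j)}(t)=i^ja^{j+1}e^{ita}$, we have $\|v^{(j)}(0)\|\le1$ and

$$\boxed{\,v^{(k-1)}(t)=i^{k-1}\,v(t/k)^k.\,}$$

Hence (D) gives $\|v^{(k-1)}(s)\|\le C\,M(t/k)^p$ for $|s|\le t$. By Taylor's formula,

$$M(t)\le\sum_{j=0}^{k-2}\frac{t^j}{j!}+\frac{t^{k-1}}{(k-1)!}\,C\,M(t/k)^p\le(1+Ct)^{k-1}M(t/k)^p .$$

Take logarithms and iterate. The remainder after $n$ steps is $p^n\log M(t/k^n)\le(p/k)^nt$, which tends to $0$. Using $\log(1+y)\le y^\sigma/\sigma$ for $y\ge0$, and $p<k^\sigma$, we get

$$\log M(t)\le(k-1)\sum_{j\ge0}p^j\log\Big(1+\frac{Ct}{k^j}\Big)\le Kt^\sigma,\qquad K=\frac{(k-1)\,C^\sigma}{\sigma\,(1-pk^{-\sigma})}.$$

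Now $e^{ita}-1=i\int_0^tv(s)\,ds$. After rescaling, every self-adjoint $a\in A$ therefore satisfies

$$\|e^{ita}-1\|\le\|ta\|\exp\big(K\|ta\|^\sigma\big)\qquad(t\in\mathbb R).$$

Since $\sigma<\tau$, this proves (1).

**(i)** By (1), the integral converges absolutely in $E$, and $\|f(a)\|\le L\|f\|_\tau$. Also

$$f(a)-f(0)1=\frac1{2\pi}\int\hat f(t)\,(e^{ita}-1)\,dt\in A(a).\tag{3}$$

**(ii)** Let $\Pi$ be any unital $*$-homomorphism from $E$ into a $C^*$-algebra, for instance a non-degenerate $*$-representation. It is continuous by (2), so $\Pi(f(a))=\frac1{2\pi}\int\hat f(t)e^{it\Pi(a)}dt$. Under the isomorphism $C^*(1,\Pi(a))\cong C(\operatorname{Spec}\Pi(a))$, this integral is the function $f$.

**(iii)** A character $\chi$ of the commutative Banach algebra $E$ satisfies $|e^{it\chi(a)}|\le Le^{|t|^\tau}$ for all real $t$. So $\chi(a)$ is real, and applying $\chi$ to the integral gives $\chi(f(a))=f(\chi(a))$. The spectrum of an element of $E$ is the set of its values under characters, which proves (iii).

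**(iv)** Continuity was shown in (i). Apply the proof of (ii) to the inclusion $E\subset\tilde B$. It shows that $f(a)$ is the element given by the continuous functional calculus of $\tilde B$. That calculus has all the stated algebraic properties, since $\operatorname{Spec}_{\tilde B}a\subset\operatorname{Spec}_Ea$. ∎

## 4. Proof of Theorem B

### 4.1. Symmetry

Let $x\in A$. Apply (D) to $x^n$, take $n$-th roots and let $n\to\infty$. This gives $r_A(x)^k\le r_A(x)^p\|x\|_B^q$, so $r_A(x)\le\|x\|_B$. In particular,

$$x\in A,\ \ \|x\|_B<1\quad\Longrightarrow\quad 1-x\text{ is invertible in }\tilde A.\tag{4}$$

Suppose $x\in\tilde A$ has an inverse $\lambda1+b$ in $\tilde B$, where $b\in B$. Put $y=\lambda1+c$, with $c\in A$ close to $b$. Then $1-xy=x(b-c)$ and $1-yx=(b-c)x$ lie in $\tilde A\cap B=A$ and have small $B$-norm. By (4), $xy$ and $yx$ are invertible in $\tilde A$, and hence so is $x$.

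Thus spectra in $\tilde A$ and $\tilde B$ agree. So $A$ is symmetric and closed under the holomorphic calculus of $B$. (If $B$ is unital, then so is $A$: the unit of $B$ is a Riesz projection of any nearby element of $A$. So $\tilde B$ is the minimal unitization of $B$.)

By (2), every $*$-representation $\pi$ of $A$ satisfies $\|\pi(x)\|^2\le r_A(x^*x)\le\|x\|_B^2$, and therefore extends to $B$. Hence $B=C^*(A)$, which proves (a). By density, the topologically irreducible $*$-representations of $A$ are exactly the restrictions of the irreducible representations of $B$.

### 4.2. One cut-off function

**Lemma.** *There is $h\in\mathfrak D_\tau$ such that $0\le h\le1$, $h(s)=1$ for $|s|\le1$, and $h(s)=0$ for $|s|\ge3$.*

*Proof.* Fix $\beta\in(\tau,1)$, and let $\delta_n=cn^{-1/\beta}$, with $c$ chosen so that $\sum_{n\ge1}\delta_n=1$. Let $X=\sum X_n$, where the $X_n$ are independent and uniformly distributed on $[-\delta_n,\delta_n]$. Then $|X|\le1$ and $X$ has a density. So $h(s)=\mathbb P(|s-X|\le2)$ is continuous and takes the required values. Its Fourier transform is

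$$\hat h(t)=\frac{2\sin2t}{t}\prod_{n\ge1}\frac{\sin\delta_nt}{\delta_nt}.$$

Each factor of the product has modulus at most $1$, and at most $1/e$ when $n\le(c|t|/e)^\beta$. Hence $|\hat h(t)|\le4\exp\big(1-(c|t|/e)^\beta\big)$. By Fourier inversion, $h\in\mathfrak D_\tau$. ∎

For $a=a^*\in A$, put $\phi(a)=1-h(a)$. This element lies in $A$ by (3). The continuous functional calculus of $\tilde B$ gives

$$\phi(3a)\,\phi(a)=\phi(a),\qquad\|a-a\,\phi(a/\varepsilon)\|_B\le3\varepsilon\quad(\varepsilon>0).\tag{5}$$

### 4.3. ∗-Regularity

Let $J$ be a closed ideal of $B$, let $b=b^*\in J$, and let $\varepsilon>0$. Choose $a=a^*\in A$ with $\|a-b\|_B<\varepsilon$. The image of $a/\varepsilon$ in $B/J$ has norm less than $1$, and $1-h$ vanishes on $[-1,1]$. So $\phi(a/\varepsilon)\in J$. By (5), the element $a\phi(a/\varepsilon)\in J\cap A$ is within $4\varepsilon$ of $b$. Since $J$ is spanned by its self-adjoint elements, $J\cap A$ is dense in $J$.

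Consequently, for closed ideals $J$ and $P$ of $B$,

$$J\subset P\iff J\cap A\subset P\cap A .$$

So the surjection $\operatorname{Prim}B\to\operatorname{Prim}_*A$, $P\mapsto P\cap A$, is injective. For $S\subset\operatorname{Prim}B$, take $J=\bigcap_{Q\in S}Q$. The equivalence then says that $P$ lies in the closure of $S$ exactly when its image lies in the closure of the image of $S$. This proves (b).

### 4.4. The Wiener property

A closed ideal of a $C^*$-algebra is proper exactly when some irreducible representation annihilates it. So, by Section 4.1, (W) says that no proper closed ideal of $A$ is dense in $B$. Part (c) therefore follows from the next claim.

**Claim.** *The closed ideal $I_0$ of $A$ generated by $A_0$ is the smallest closed ideal of $A$ that is dense in $B$.*

*Proof.* By the first part of (5), every $\phi(a)$ belongs to $A_0$. By the second part, $I_0$ is then dense in $B$.

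Let $I$ be any closed ideal of $A$ that is dense in $B$. Given $a=a^*\in A$, choose $w\in I$ with $\|\phi(3a)-w\|_B<1$. By (5),

$$\big(1-\phi(3a)+w\big)\,\phi(a)=w\,\phi(a)\in I.$$

The first factor is invertible by (4). Hence $\phi(a)\in I$.

Now let $x\in A_0$, with $u_nx\to x$ and $(u_n)$ bounded. The elements $a_n=3(u_n+u_n^*-u_n^*u_n)$ are self-adjoint and bounded in $A$, and

$$(3-a_n)x=3(1-u_n^*)(x-u_nx)\to0 .$$

For each fixed $t$, the exponential series gives

$$\|e^{ita_n}x-e^{3it}x\|\le|t|\,e^{|t|\,\|a_n-3\|}\,\|(a_n-3)x\|\to0.$$

The bound (1) is uniform in $n$, so dominated convergence gives $h(a_n)x\to h(3)x=0$. Thus $x=\lim\phi(a_n)x\in I$, and so $I_0\subset I$. ∎

If $A$ has a bounded left approximate identity, then $A_0=A$. This completes the proof of Theorem B.

## 5. Sharpness

This section is not needed for the proofs above.

### 5.1. The Wiener property can fail

Let $A=\{f\in C^1[0,1]:f(0)=0\}$ with the norm $\|f\|_\infty+\|f'\|_\infty$, and let $B=C_0(0,1]$. Then $\|f^2\|\le2\|f\|\,\|f\|_\infty$, so $A$ is a $(2,1,1)$-differential subalgebra of $B$.

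The subspace $I=\{f\in A:f'(0)=0\}$ is closed and proper. It contains every product of two elements of $A$, so it is an ideal. The irreducible $*$-representations of $A$ are the evaluations at points of $(0,1]$, and none of them annihilates the function $s^2\in I$. So (W) fails.

On the other hand, (W) does not require a bounded approximate identity. The Hilbert–Schmidt operators on $\ell^2$ have none, but B(c) applies to them because $A_0$ contains all finite-rank operators.

### 5.2. The threshold for τ is optimal

For $p\le1$, Theorem A allows every $\tau\in(0,1)$. Suppose $1<p<k$ and $0<\tau<\sigma<\log_kp$. Writing $f_n$ for Fourier coefficients, consider the Beurling algebra

$$A=\Big\{f\in C(\mathbb T):\ \|f\|=\sum_{n\in\mathbb Z}|f_n|\,e^{|n|^\sigma}<\infty\Big\}\subset B=C(\mathbb T).$$

We show that (D) holds and (1) fails.

**Condition (D).** Put $\alpha_j=j^\sigma-(j-1)^\sigma$ for $1\le j\le k$. Then $\alpha_1=1$, $\alpha_j<1$ for $j\ge2$, and $\sum\alpha_j=k^\sigma<p<k$. So we can choose $\eta_j\in(\alpha_j,1)$, for $2\le j\le k$, with $1+\eta_2+\dots+\eta_k=p$.

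If $y_1\ge\dots\ge y_k\ge0$, then $y_1+\dots+y_{j-1}\ge(j-1)y_j$, and concavity gives

$$(y_1+\dots+y_j)^\sigma-(y_1+\dots+y_{j-1})^\sigma\le\alpha_jy_j^\sigma .$$

Summing over $j$, we get $(\sum y_j)^\sigma\le\sum\alpha_jy_j^\sigma$. Expand $f^k$, and order the $k$ frequencies in each term by decreasing modulus. This yields

$$\|f^k\|\le k!\prod_{j=1}^k\sum_n|f_n|\,e^{\alpha_j|n|^\sigma}.$$

By homogeneity, assume $\|f\|_\infty=1$. The factor with $j=1$ equals $\|f\|$. For $j\ge2$ we have $|f_n|\le|f_n|^{\eta_j}\le\|f\|^{\eta_j}e^{-\eta_j|n|^\sigma}$, so the $j$-th factor is at most a constant times $\|f\|^{\eta_j}$. Hence $\|f^k\|\le C\|f\|^p$, which is (D).

**Failure of (1).** Let $a(\theta)=\sin\theta$ and $g=e^{ita}$, with $t>0$. Parseval's identity gives $\sum|g_n|^2=1$ and $\sum n^2|g_n|^2=t^2/2$. For large $t$, the function $y^2e^{-y^\sigma}$ decreases on $[t/2,\infty)$. Since $|g_n|\le1$,

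$$\frac{t^2}4\le\sum_{|n|>t/2}n^2|g_n|^2\le\sum_{|n|>t/2}n^2|g_n|\le\frac{t^2}4\,e^{-(t/2)^\sigma}\,\|g\|.$$

So $\|e^{ita}\|\ge e^{(t/2)^\sigma}$ for large $t$, and this is not $O(e^{t^\tau})$. ∎
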